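\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Re{\operatorname{Re}}\def\diag{\operatorname{diag}}
\def\tr{\operatorname{tr}}\def\spec{\operatorname{spec}}
\def\Op{\operatorname{Op}}\def\dif{\,\mathrm{d}}
\def\bu{\mathbf{u}}\def\bv{\mathbf{v}}\def\bw{\mathbf{w}}
\def\bj{\mathbf{j}}\def\bg{\mathbf{g}}
\def\A{\mathbf{A}}\def\B{\mathbf{B}}\def\bC{\mathbf{C}}\def\D{\mathbf{D}}
\def\F{\mathbf{F}}\def\I{\mathbf{I}}\def\M{\mathbf{M}}\def\bU{\mathbf{U}}
\def\fD{\mathfrak{D}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}
\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\cJ{\mathcal{J}}\def\cL{\mathcal{L}}
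\def\cN{\mathcal{N}}\def\cO{\mathcal{O}}\def\cR{\mathcal{R}}\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}\def\cY{\mathcal{Y}}\def\cZ{\mathcal{Z}}
\def\per{{\rm per}}

\begin{document}

\title{Nonlinear reaction-subdiffusion systems:\\ well-posedness, formation and stability of Turing patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When particles react during the waiting times of a subdiffusive random walk, the reaction rates enter the time fractional derivative. The highest order term of the resulting system then depends nonlinearly on the whole history of the solution. Turing instabilities of such systems have been studied by linear analysis and by simulation. We prove that they create stable patterns. The basis is an exact reformulation as a semilinear parabolic equation, for any number of species and any anomalous exponents, which yields well-posedness, positivity and a principle of linearised stability. Near a non-degenerate supercritical Turing instability on the line we show that generic periodic initial data converge to a stationary pattern. This pattern is nonlinearly stable under localised perturbations inside the Eckhaus band, and unstable outside. For Sel'kov kinetics we verify all hypotheses when the anomalous exponent of the substrate exceeds $1/2$, and show that no stationary patterns exist otherwise.

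\medskip
\noindent{\bf 2020 Math Subject Classification:} 35R11, 35B36, 35B35, 35B32, 45K05
\end{abstract}

\tableofcontents

\section{Introduction}

In crowded or porous media the mean squared displacement of a particle often grows like $t^\gamma$ with $0<\gamma<1$. This is subdiffusion. Its standard microscopic model is a continuous-time random walk whose waiting times have infinite mean \cite{MK}. The density then obeys $\partial_tu=d\Delta\fD_{0,t}^{1-\gamma}u$, where the Riemann-Liouville derivative $\fD_{0,t}^{1-\gamma}$ integrates over the entire past.

There are several ways to include reactions. If the fractional derivative acts on reaction and transport alike, the steady states are those of normal diffusion, and linearisation principles are available \cite{VZ,ACK}. We are concerned with reactions that run at their ordinary speed while the particles wait. For $N$ species this gives
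\begin{equation}\label{e:main}
\begin{aligned}
\partial_t\bu&=\D\Delta\bj+\F(\bu), & \F(\bu)&=\bg(\bu)-\M(\bu)\bu,\\
\bj&=\bU(t,0)\,\fD_{0,t}^{1-\gamma}\big(\bU(0,\cdot)\bu\big),\qquad & \partial_t\bU(t,\tau)&=-\M(\bu(x,t))\bU(t,\tau),\quad\bU(\tau,\tau)=\I .
\end{aligned}
\end{equation}
Here $\D$ is a positive diagonal matrix, $\bg$ is the rate at which particles are created, and the matrix $\M$ contains the per capita rates of annihilation and conversion. The following models are special cases.

\paragraph{Subdiffusion with source and sink} For $\M=0$ one obtains $\partial_t\bu=\D\Delta\fD_{0,t}^{1-\gamma}\bu+\F(\bu)$, which was introduced in \cite{HW} and simulated in \cite{HLW}.

\paragraph{Subdiffusion with creation and annihilation} Constant $\M$ and $\bg=0$ give the linear model of \cite{LHW,Law}. Diagonal $\M(\bu)$ gives the standard model for nonlinear birth and death \cite{VR,YH,Fed}. For further variants see \cite{SSS,Nep}.

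\medskip
Yang and Rademacher \cite{YR} analysed the dispersion relations and Fourier modes of the linearised source and sink model and of the linear creation and annihilation model. For the latter they found a Turing instability at finite wavenumber, above a minimal anomalous exponent. They stress that such equations are not dynamical systems on the space of densities, and they name nonlinear estimates and bifurcations as the next step; see also the survey \cite{Survey}. For nonlinear birth and death, Turing conditions were derived in \cite{YH,YMH,BG}. Baron and Galla \cite{BG} argued formally that the long-time states solve a cross-diffusion system, and supported this numerically. To our knowledge it has not been proved for any system of the form \eqref{e:main} with $\gamma<1$ that a Turing instability leads to a stable pattern. For non-constant $\M$ we do not know of a general well-posedness or linearisation theorem either. The difficulty is that $\Delta$ acts on $\bU$, which contains $\int_0^t\M(\bu)$.

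We resolve these questions as follows.

\paragraph{State space} System \eqref{e:main} is equivalent to an autonomous equation $\partial_t\psi=\cL\psi+\cN(\psi)$, in which $\cL$ generates an analytic semigroup and $\cN$ is smooth and contains no derivatives (Theorem~\ref{t:lift}). Under natural sign conditions solutions are non-negative, and they are global when production grows at most linearly (Theorem~\ref{t:global}).

\paragraph{Spectrum and nonlinear stability} If the eigenvalues of $\M$ have positive real parts, the equilibria are the solutions of $\D\Delta(\M(\bu)^{1-\gamma}\bu)+\F(\bu)=0$, as predicted in \cite{BG}. A principle of linearised stability holds at each of them (Theorem~\ref{t:lin}), but stability can differ from that in the cross-diffusion system (Remark~\ref{r:wave}). For $\M=0$ no solution converges to a Turing pattern (Proposition~\ref{p:ss}).

\paragraph{Turing patterns} Our main result is Theorem~\ref{t:main}. Near a non-degenerate supercritical Turing instability, an open dense set of periodic data converges to a stationary pattern. This holds in a neighbourhood of the homogeneous state that does not shrink at onset. Inside the Eckhaus band, localised perturbations on $\RR$ decay at the rate $t^{-1/2}$ of \emph{normal} diffusion or faster, whatever $\gamma$ is. Outside the band the pattern is unstable. The step from spectral to nonlinear stability holds for patterns of any amplitude (Theorem~\ref{t:diff}).

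\paragraph{Minimal anomalous exponent} For Sel'kov kinetics, subdiffusion of the substrate lowers the order of the autocatalysis in the stationary problem from $2$ to $2\gamma$. Stable patterns occur for every $\gamma>1/2$, while for $\gamma\le1/2$ there is no stationary pattern of any amplitude (Theorem~\ref{t:selkov}).

\medskip
Writing a completely monotone kernel as a superposition of exponentials is a classical way to attach a semigroup to a convolution equation \cite{DM,Sta,CDH}; see \cite{Ish} for a recent use. Equation \eqref{e:main} is not of convolution type. What is new here is a choice of variables and norm that absorbs the solution-dependent factor $\bU$ into a bounded nonlinearity. After that we follow the strategy known from normal diffusion: bifurcation from a simple eigenvalue \cite{CR1,CR2}, sideband analysis \cite{Eck,Mie}, and diffusive stability \cite{Sch} through a phase and wavenumber modulation \cite{DSSS,JNRZ,Zum}. The existing stability theorems for patterns do not apply directly. Our semigroup does not smooth in $x$, and the initial data of \eqref{e:main} are far from the equilibria in the state space. We therefore give full proofs.

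\medskip
Section~\ref{s:model} describes the model and Section~\ref{s:pre} collects background. The state space is constructed in Section~\ref{s:state}. Section~\ref{s:ss} treats $\M=0$, and Section~\ref{s:ca} contains the results on spectra and patterns. The longer proofs are in the appendices.

\section{Reaction-subdiffusion models}\label{s:model}

We recall the formal origin of \eqref{e:main}, cf.\ \cite{Fed,Nep}. Rigorous scaling limits without reactions can be found in \cite{BGLQ,PT}.

Let $\bj(x,\tau)$ be the rescaled rate at which particles start a waiting period at $x$. The fraction that has not jumped by time $t$ is proportional to $(t-\tau)^{-\gamma}$. In the meantime the waiting particles are removed or converted according to $\bU(t,\tau)$. With $K_\alpha(t):=t^{\alpha-1}/\Gamma(\alpha)$, the density is therefore
\begin{equation}\label{e:abel}
\bu(t)=\int_0^tK_{1-\gamma}(t-\tau)\,\bU(t,\tau)\,\bj(\tau)\dif\tau .
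\end{equation}
Solving this Abel equation gives the formula for $\bj$ in \eqref{e:main}. Short symmetric jumps contribute $\D\Delta\bj$ to the mass balance.

\paragraph{Standing assumptions} The maps $\bg:\RR^N\to\RR^N$ and $\M:\RR^N\to\RR^{N\times N}$ are smooth. Each species has its own exponent $\gamma_i\in(0,1]$, where $\gamma_i=1$ means normal diffusion. A converted particle keeps its waiting time, so we require $\M_{il}\equiv0$ whenever $\gamma_i\ne\gamma_l$. Expressions such as $s^\gamma$, $K_\gamma$ and $\fD^{1-\gamma}_{0,t}$ act componentwise. Powers such as $\M^{1-\gamma}$ are principal powers, taken on each block of equal exponents.

\section{Preliminaries}\label{s:pre}

\subsection{Fractional calculus}

The Riemann-Liouville derivative is $\fD_{0,t}^{1-\gamma}f=\partial_t(K_\gamma*f)$, where $*$ is convolution on $(0,t)$. Let $\dif\nu=\pi^{-1}\sin(\pi\gamma)\lambda^{-\gamma}\dif\lambda$ on $[0,\infty)$ for $\gamma<1$, and let $\nu$ be the unit mass at $0$ for $\gamma=1$. Then
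\begin{equation}\label{e:nu}
\int e^{-\lambda t}\dif\nu=K_\gamma(t)\quad(t>0),\qquad\int\frac{\dif\nu}{s+\lambda}=s^{-\gamma}\quad(s\in\CC\setminus(-\infty,0]).
\end{equation}

\subsection{Semilinear parabolic equations}\label{s:semi}

Let $\Omega$ be $\RR^n$, a flat torus, or a smooth bounded domain with Neumann conditions. Let $X$ be the space of bounded uniformly continuous $\RR^N$-valued functions on $\Omega$, and $X_1$ the domain of $\Delta$ in $X$. Norms without subscript are supremum norms or operator norms. The space $X_1$ is dense, and for some $\vartheta\in(\pi/2,\pi)$ we have $\|z(z-\Delta)^{-1}\|\le C$ when $|\arg z|\le\vartheta$.

We use the following standard facts \cite[Chapters 2, 4, 7]{Lun}, \cite[Section 5.1]{Hen}. Let $\cL$ be sectorial in a Banach space $\cX$, with domain $\cZ$ not necessarily dense, and let $\cN:\cX\to\cX$ be Lipschitz on bounded sets. For each $\psi^{\rm in}\in\cX$ the equation
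\begin{equation}\label{e:mild}
\psi(t)=e^{t\cL}\psi^{\rm in}+\int_0^te^{(t-\tau)\cL}\cN(\psi(\tau))\dif\tau
\end{equation}
has a unique maximal solution $\Phi_t(\psi^{\rm in})$ that is bounded near $t=0$. It lies in $C((0,T);\cZ)\cap C^1((0,T);\cX)$, and it is unbounded if $T<\infty$. If $\cN$ is smooth, so is $\Phi_t$. At an equilibrium $\Psi$ we have $\Phi_t'(\Psi)=e^{tL}$ with $L=\cL+\cN'(\Psi)$, and this operator has spectral radius $\exp(t\sup\Re\spec L)$. The equilibrium is exponentially stable if $\sup\Re\spec L<0$ and unstable if $\sup\Re\spec L>0$. Finally, under perturbations that are small as operators $\cZ\to\cX$, sectorial estimates persist and the spectrum is upper semicontinuous.

\section{A state space for the memory}\label{s:state}

\begin{definition}
A \emph{solution} of \eqref{e:main} with datum $\bu_0\in X$ is a function $\bu\in C([0,T);X)\cap C^1((0,T);X)$ with $\bu(0)=\bu_0$, such that $\bj\in C((0,T);X_1)$ and \eqref{e:main} holds for $t>0$.
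\end{definition}

A state is a family $\psi=(\psi_\lambda)_{\lambda\in[0,\infty]}$ of functions on $\Omega$. We set $\cJ\psi:=\int\psi_\lambda\dif\nu$ and
\[
\cX:=C([0,\infty];X),\qquad\cZ:=\{\psi\in\cX:\lambda\psi\in\cX,\ \cJ\psi\in X_1\}.
\]
We identify $X$ with the states that do not depend on $\lambda$. The \emph{extended system} is
\begin{equation}\label{e:ext}
\partial_t\psi=\cL\psi+\cN(\psi),\qquad(\cL\psi)_\lambda:=-\lambda\psi_\lambda+\D\Delta\cJ\psi,\qquad\cN(\psi)_\lambda:=\bg(\psi_0)-\M(\psi_0)\psi_\lambda .
\end{equation}
The map $\cN:\cX\to\cX$ is smooth and acts pointwise in $x$.

\begin{lemma}\label{l:sect}
The operator $\cL:\cZ\to\cX$ is sectorial, $\|e^{t\cL}\|\le C$, and the $i$-th component of $\cJ e^{t\cL}f$ is bounded by $Ct^{\gamma_i-1}\|f\|$. Moreover, $e^{t\cL}$ is norm continuous in $\D$, uniformly in $t>0$.
\end{lemma}

\begin{proof}
Let $|\arg s|\le\vartheta$. Divide $(s-\cL)\psi=f$ by $s+\lambda$ and integrate against $\nu$. By \eqref{e:nu}, the equation is equivalent to
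\begin{equation}\label{e:res}
\psi_\lambda=\frac{f_\lambda+\D\Delta\bj}{s+\lambda},\qquad\bj=(s^\gamma-\D\Delta)^{-1}\bar f,\qquad\bar f:=s^\gamma\int\frac{f_\lambda}{s+\lambda}\dif\nu,
\end{equation}
and then $\bj=\cJ\psi$. Since $|s+\lambda|\ge c(|s|+\lambda)$, \eqref{e:nu} gives $\|\bar f\|\le C\|f\|$. Hence $\psi\in\cZ$ and
\[
\|(|s|+\lambda)\psi\|+\|\Delta\bj\|+\|s^\gamma\bj\|\le C\|f\|.
\]
By the resolvent identity, the resolvents for nearby matrices $\D,\D'$ differ by at most $C|\D-\D'|/|s|$. The claims follow from the Dunford integral over the boundary of $\{|\arg s|\le\vartheta,\ |s|\ge1/t\}$.
\end{proof}

\begin{theorem}\label{t:lift}
A function $\bu$ solves \eqref{e:main} with datum $\bu_0\in X$ if and only if $\bu=\psi_0$, where $\psi(t)=\Phi_t(\bu_0)$ solves \eqref{e:ext}. In this case $\bj=\cJ\psi$ and
\begin{equation}\label{e:lift}
\psi_\lambda(t)=\bu(t)-\lambda\int_0^te^{-\lambda(t-\tau)}\bU(t,\tau)\bu(\tau)\dif\tau .
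\end{equation}
In particular, \eqref{e:main} has a unique maximal solution. It depends smoothly on $\bu_0$, and it is global unless $\|\bu(t)\|$ becomes unbounded in finite time.
\end{theorem}

\begin{proof}
Take any $\bu\in C([0,T);X)\cap C^1((0,T);X)$ and define $\psi$ by \eqref{e:lift}. Then $\psi$ is bounded on $[0,\infty)\times[0,T']$ for $T'<T$, and differentiation gives
\begin{equation}\label{e:ode}
\partial_t\psi_\lambda=-(\lambda+\M(\bu))\psi_\lambda+\mathbf h,\qquad\mathbf h:=\partial_t\bu+\M(\bu)\bu .
\end{equation}
Variation of constants from a positive time shows that $\lambda\psi_\lambda\to\mathbf h$ as $\lambda\to\infty$, locally uniformly in $t>0$. We also have $\bU(0,t)\psi_\lambda=\partial_t(e^{-\lambda\cdot}*\bU(0,\cdot)\bu)$. As $\psi_\lambda=\cO(1/\lambda)$, we may integrate against $\nu$ under the derivative, and \eqref{e:nu} gives $\cJ\psi=\bj$.

Suppose now that $\bu$ is a solution. Then $\mathbf h=\D\Delta\bj+\bg(\bu)$, so $\psi\in C((0,T);\cZ)\cap C^1((0,T);\cX)$ solves \eqref{e:ext}. As $\varepsilon\to0$, $\psi_\lambda(\varepsilon)\to\bu_0$ boundedly and locally uniformly in $\lambda<\infty$. By \eqref{e:res}, $(1-\cL)^{-1}(\psi(\varepsilon)-\bu_0)\to0$ in $\cX$, and hence $e^{(t-\varepsilon)\cL}\psi(\varepsilon)\to e^{t\cL}\bu_0$. Letting $\varepsilon\to0$ in Duhamel's formula on $[\varepsilon,t]$ gives \eqref{e:mild}.

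Conversely, let $\psi(t)=\Phi_t(\bu_0)$ and $\bu=\psi_0$. By \eqref{e:res}, $(e^{t\cL}\bu_0)_\lambda-e^{-\lambda t}\bu_0$ has Laplace transform $(s+\lambda)^{-1}\D\Delta(s^\gamma-\D\Delta)^{-1}\bu_0$. This is $o(1/|s|)$ as $|s|\to\infty$ because $X_1$ is dense. Thus $\psi_\lambda(t)\to\bu_0$ as $t\to0$ for each $\lambda<\infty$. By \eqref{e:ext},
\begin{equation}\label{e:z}
\partial_t(\psi_\lambda-\bu)=-(\lambda+\M(\bu))(\psi_\lambda-\bu)-\lambda\bu,
\end{equation}
which integrates to \eqref{e:lift}. Therefore $\cJ\psi=\bj$, and \eqref{e:ext} at $\lambda=0$ is \eqref{e:main}. Finally, \eqref{e:lift} bounds $\psi$ on every finite time interval on which $\bu$ is bounded.
\end{proof}

Thus the state $\psi(t)$ suffices to restart \eqref{e:main} at time $t$.

\begin{theorem}\label{t:global}
Suppose that $\bg\ge0$ and $\M_{il}\le0$ for $i\neq l$ on $[0,\infty)^N$, and let $\bu_0\ge0$. Then $\bu\ge0$ and $\bj\ge0$. If in addition $|\bg(\bu)|\le C(1+|\bu|)$ and all entries of $\M$ are bounded below on $[0,\infty)^N$, then the solution is global.
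\end{theorem}

The proof is in Appendix~\ref{a:global}. No upper bound on the annihilation rates is needed.

\section{Subdiffusion with source and sink}\label{s:ss}

Without annihilation the memory never fades, and transport becomes too weak to sustain a pattern.

\begin{proposition}\label{p:ss}
Let $\M=0$ and $\gamma_i<1$ for all $i$. If a bounded global solution converges pointwise to $\bu_\infty$, then $\F(\bu_\infty)=0$ almost everywhere. If $\bu_\infty$ is continuous and the zeros of $\F$ are isolated, then $\bu_\infty$ is constant.
\end{proposition}

\begin{proof}
In the sense of distributions, $t^{-1}\int_0^t\F(\bu)\dif\tau=t^{-1}\big(\bu(t)-\bu_0-\D\Delta(K_\gamma*\bu)\big)$. The left side tends to $\F(\bu_\infty)$. The right side tends to zero because $K_\gamma*\bu=\cO(t^\gamma)$.
\end{proof}

\section{Subdiffusion with creation and annihilation}\label{s:ca}

\subsection{Steady states and spectral analysis}

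\begin{definition}
We call $\bar\bu\in X$ a \emph{steady state} if the eigenvalues of $\M(\bar\bu(x))$ have real parts at least $m>0$ for all $x$, and $\M(\bar\bu)^{1-\gamma}\bar\bu\in X_1$ satisfies
\begin{equation}\label{e:steady}
\D\Delta\big(\M(\bar\bu)^{1-\gamma}\bar\bu\big)+\F(\bar\bu)=0 .
\end{equation}
\end{definition}

In this subsection $\M$, its derivative $\M'$ and $\A:=\F'$ are evaluated at $\bar\bu$. By \eqref{e:z} and \eqref{e:nu}, the equilibria of \eqref{e:ext} that satisfy this eigenvalue condition are exactly the states
\begin{equation}\label{e:Psi}
\Psi_\lambda=(\lambda+\M)^{-1}\M\bar\bu
\end{equation}
with $\bar\bu$ a steady state, and $\cJ\Psi=\M^{1-\gamma}\bar\bu$. For $\Re s>-m$ define the matrix $\B(s)=\B(s,x)$ by
\begin{equation}\label{e:B}
\B(s)\bv:=(s+\M)^{1-\gamma}\bv+\int(s+\lambda+\M)^{-1}(\M'\bv)\,\lambda(\lambda+\M)^{-1}\bar\bu\dif\nu .
\end{equation}
Differentiating \eqref{e:Psi} shows that $\B(0)$ is the Jacobian of $\bu\mapsto\M(\bu)^{1-\gamma}\bu$. For a constant steady state $\bu_*$ we denote \eqref{e:Psi} by $\Psi^*$ and define the \emph{dispersion relation}
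\begin{equation}\label{e:disp}
\cD(s,q^2):=\det\big(s-\A+q^2\D\B(s)\big)=0 .
\end{equation}
For constant $\M=-\A$ this is the relation $D_{\rm ca}=0$ of \cite{YR}. The constant solution $\bu\equiv\bu_*$ of \eqref{e:main} has the state
\begin{equation}\label{e:hom}
\psi^{\rm h}_\lambda(t)=\Psi^*_\lambda+e^{-(\lambda+\M)t}\lambda(\lambda+\M)^{-1}\bu_*,
\end{equation}
which converges exponentially to $\Psi^*$ in $\cX$.

\begin{theorem}\label{t:lin}
Let $\bar\bu$ be a steady state and $L=\cL+\cN'(\Psi)$.
\begin{itemize}
\item[(1)] $\Psi$ is nonlinearly exponentially stable in $\cX$ if $\sup\Re\spec L<0$, and nonlinearly unstable if $\sup\Re\spec L>0$.
\item[(2)] Let $\Re s>-m$ and $\inf_x|\det\B(s,x)|>0$. Then $s\in\spec L$ if and only if $\D\Delta+(\A-s)\B(s)^{-1}:X_1\to X$ is not invertible. For constant $\bar\bu$ this means that $\cD(s,q^2)=0$ for some $q^2\in\spec(-\Delta)$.
\item[(3)] Let $\bar\bu=\bu_*$ be constant, with $\det\B(s)\ne0$ and $\cD(s,q^2)\neq0$ for all $\Re s\ge0$ and $q^2\in\spec(-\Delta)$. Then solutions of \eqref{e:main} with $\bu_0$ near $\bu_*$ satisfy $\|\bu(t)-\bu_*\|\le Ce^{-ct}\|\bu_0-\bu_*\|$ for some $c>0$.
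\end{itemize}
\end{theorem}

\begin{proof}
Item (1) follows from Lemma~\ref{l:sect} and Section~\ref{s:semi}.

For (2), subtract from $(s-L)\psi=f$ its value at $\lambda=0$, and use $\bar\bu-\Psi_\lambda=\lambda(\lambda+\M)^{-1}\bar\bu$. With $\bv=\psi_0$ and $\bj=\cJ\psi$, the equation is equivalent to
\begin{equation}\label{e:schur}
\begin{gathered}
\psi_\lambda=(s+\lambda+\M)^{-1}\big[(s+\M)\bv+(\M'\bv)\lambda(\lambda+\M)^{-1}\bar\bu+f_\lambda-f_0\big],\\
\bj=\B(s)\bv+\int(s+\lambda+\M)^{-1}(f_\lambda-f_0)\dif\nu,\qquad(s-\A)\bv-\D\Delta\bj=f_0 .
\end{gathered}
\end{equation}
Every solution $(\bv,\bj)\in X\times X_1$ of the second line defines an element $\psi\in\cZ$ by the first. Eliminating $\bv$ leaves an equation for $\bj$ with the stated operator. Its right side ranges over all of $X$ already for $f$ independent of $\lambda$. This proves the equivalence. In the constant case, bring $\D^{-1}(\A-s)\B(s)^{-1}$ to triangular form.

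In (3) the sectorial operator $L$ has no spectrum in $\Re s\ge0$, so some $\Phi_T$ is a strict contraction on a ball around $\Psi^*$. By \eqref{e:hom} and smooth dependence on data, $\psi^{\rm h}$ and $\Phi_t(\bu_0)$ both lie in this ball at some fixed time, at distance $\cO(\|\bu_0-\bu_*\|)$. Since $\psi^{\rm h}_0=\bu_*$, the estimate follows.
\end{proof}

\begin{remark}
Instability in (1) allows small perturbations of the memory as well as of the density. It is always visible in the density: by \eqref{e:z}, a solution starting near $\Psi$ stays near $\Psi$ as long as $\bu$ stays near $\bar\bu$.
\end{remark}

\begin{remark}\label{r:wave}
The cross-diffusion system $\partial_t\bu=\D\Delta(\M(\bu)^{1-\gamma}\bu)+\F(\bu)$ of \cite{BG} has the same steady states, but it can miss oscillatory instabilities. Let $\M=2\I$, $\gamma=(1,\frac12)$, $\D=\diag(5,8)$ and $\A=\big(\begin{smallmatrix}18&-24\\20&-19\end{smallmatrix}\big)$. For all $q$ the matrix $\A-q^2\D\B(0)$ has negative trace and determinant $40\sqrt2q^4+(95-144\sqrt2)q^2+138>0$. So the cross-diffusion system is linearly stable. However, $\cD(1+4i,1)=(-12+4i)(36+12i)+480=0$.
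\end{remark}

\subsection{Turing instability and pattern formation}

Let $\Omega=\RR$, let $\bu_*$ be a constant steady state, and let $\D$ depend smoothly on a real parameter $p$. We assume a Turing instability at $p=0$:
\begin{itemize}
\item[(T1)] $\det\B(s)\ne0$ for $\Re s\ge0$.
\item[(T2)] At $p=0$ the only root of \eqref{e:disp} with $\Re s\ge0$, $q\ge0$ is $(s,q)=(0,q_c)$. Here $q_c>0$ and the root is simple in $s$. Its continuation $s=\sigma(q,p)\in\RR$ satisfies $c_1:=\partial_p\sigma>0$ and $c_2:=-\frac12\partial_q^2\sigma>0$ at $(q_c,0)$.
\end{itemize}
Condition (T1) excludes instability at infinite wavenumber, and it holds automatically if $\M'(\bu_*)=0$. Condition (T2) implies $\partial_q\sigma(q_c,0)=0$.

For a wavenumber $k=q_c+\kappa$ we put $y=kx$, which replaces $\D\Delta$ by $k^2\D\partial_y^2$. We write $\cX_\per,\cZ_\per$ for the spaces of states that are $2\pi$-periodic in $y$. Let $L_*$ be the linearisation at $\Psi^*$ on $\cX_\per$ for $(p,k)=(0,q_c)$.

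\begin{lemma}\label{l:branch}
Assume {\rm(T1)} and {\rm(T2)}.
\begin{itemize}
\item[(1)] The only spectrum of $L_*$ in $\Re s\ge0$ is the isolated semisimple eigenvalue $0$. Its eigenspace is spanned by $e^{\pm iy}\varphi$, with $\varphi$ real and independent of $y$.
\item[(2)] Near $(\Psi^*,0,q_c)$ the non-constant even equilibria $(\psi,p,k)$ form a smooth family $\psi=\Psi(y;a,k)$, $p=p(a,k)$, $a\neq0$, which extends smoothly to $a=0$. The spectral projection of $\Psi-\Psi^*$ onto $\ker L_*$ is $a\cos(y)\varphi$. Moreover, $\Psi(y+\pi;a,k)=\Psi(y;-a,k)$, $p$ is even in $a$, $\sigma(k,p(0,k))=0$, and
\[
p(a,k)=p_1\kappa^2+p_2a^2+\cO(|a|^3+|\kappa|^3),\qquad p_1=c_2/c_1,\quad p_2\in\RR .
\]
\item[(3)] On even functions, the linearisation at $\Psi$ has one small eigenvalue $\tau(a,k)=a^2(-2c_1p_2+o(1))$. The rest of its spectrum lies in $\Re s\le-c<0$.
\end{itemize}
\end{lemma}

\begin{proof}
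The projections onto the Fourier modes $\pm1$ commute with $L_*$. On the complement, the operator in Theorem~\ref{t:lin}(2) is Fredholm of index zero. By (T2) it is injective for $\Re s\ge0$. On each of the modes $\pm1$, \eqref{e:schur} expresses the resolvent through $(s-\A+q_c^2\D\B(s))^{-1}$ and operators that are holomorphic in $\Re s>-m$. In $\Re s\ge0$ this matrix is singular only at $s=0$, where it has a simple pole with residue of rank one. This proves (1).

On even functions, $0$ is thus an algebraically simple eigenvalue, and it crosses zero with speed $c_1\neq0$ as $p$ varies. The theorem of Crandall and Rabinowitz \cite{CR1}, with $k$ as an additional parameter, gives the family and its local uniqueness. Uniqueness gives the symmetry, and $\sigma(k,p(0,k))=0$ gives $p_1$. The eigenvalue $\tau$ is smooth, even in $a$, and zero at $a=0$. The exchange of stability formula \cite{CR2} states that $\tau=-c_1a\,\partial_ap\,(1+o(1))$ at $k=q_c$, which proves (3).
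\end{proof}

The \emph{Turing pattern} $\bar\bu(x):=\Psi_0(kx;a,k)$ solves the ordinary differential equation \eqref{e:steady}, so the sign of $p_2$ can be computed from that equation alone. We use two more conditions.
\begin{itemize}
\item[(T3)] The bifurcation is supercritical: $p_2>0$.
\item[(T4)] Initial data can excite the critical mode: at $p=0$, some solution of the linearisation of \eqref{e:main} about $\bu_*$ with datum $\bv_*\cos(q_cx)$, $\bv_*\in\RR^N$, does not tend to zero.
\end{itemize}
Condition (T4) also holds automatically if $\M'(\bu_*)=0$. Indeed, then $\cN'(\psi^{\rm h})=\cN'(\Psi^*)$, so the Laplace transform of the amplitude is $(s-\A+q_c^2\D\B(s))^{-1}\bv_*$. This has a pole at $0$ for some $\bv_*$.

Localised perturbations are taken from the space $Y$ of continuous functions with
\[
\|v\|_Y:=\sum_{n\in\ZZ}\ \sup_{[n,n+1]}|v|<\infty .
\]

\begin{theorem}\label{t:main}
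Assume {\rm(T1)--(T3)} and fix $\eta\in(0,1)$. There are $r,\varepsilon>0$ such that the following holds for $0<a<\varepsilon$, $|\kappa|<\varepsilon$ and $p=p(a,k)$.
\begin{itemize}
\item[(1)] For every $2\pi/k$-periodic $\bu_0\in X$ with $\|\bu_0-\bu_*\|<r$, the solution $\bu$ of \eqref{e:main} is global. It converges uniformly and exponentially to $\bu_*$ or to a translate of the pattern $\bar\bu$. If {\rm(T4)} holds, the data that converge to a pattern are open and dense in this ball.
\item[(2)] Let $p_2a^2\ge(2+\eta)p_1\kappa^2$, and let $\bu$ be a solution from {\rm(1)} that converges to a pattern. For all sufficiently small $\bv_0\in Y$, the solution $\tilde\bu$ with datum $\bu_0+\bv_0$ is global and
\[
\|\tilde\bu(t)-\bu(t)\|\le C(1+t)^{-1/2}\|\bv_0\|_Y ,
\]
with $C$ independent of $\bv_0$ and $t$. In particular, $\tilde\bu$ converges to the same pattern uniformly on $\RR$.
\item[(3)] If $p_2a^2\le(2-\eta)p_1\kappa^2$, the pattern is nonlinearly unstable on $\RR$ in the sense of Theorem~\ref{t:lin}.
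\end{itemize}
\end{theorem}

To leading order, patterns therefore exist for $p>p_1\kappa^2$ and are stable for $p>3p_1\kappa^2$. This is the Eckhaus band. Item (1) is proved in Appendix~\ref{a:per}, where we show that the state also converges exponentially in $\cX$. We turn to (2) and (3).

\subsection{Stability on the line}

For an equilibrium $\Psi(kx)$ with $\Psi\in\cZ_\per$, define the Bloch operators on $\cX_\per$ by
\[
L(\ell)\psi:=-\lambda\psi+\D(k\partial_y+i\ell)^2\cJ\psi+\cN'(\Psi)\psi .
\]
Multiplication by $e^{i\ell x}$ identifies $L(\ell)$ with the restriction of $L$ to a closed invariant subspace. Hence $L(\ell)$ is sectorial, and its eigenvalues are eigenvalues of $L$.

\begin{definition}
We call $\Psi$ \emph{diffusively stable} if the following holds. For $|\ell|\le k/2$ the only spectrum of $L(\ell)$ in $\Re s\ge0$ is an isolated, algebraically simple eigenvalue $0$ of $L(0)$. Its continuation $\omega(\ell)$ satisfies $\Re\omega(\ell)\le-c\ell^2$ near $\ell=0$, with $c>0$.
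\end{definition}

\begin{proposition}\label{p:eck}
For small $\varepsilon$, the pattern is diffusively stable under the condition of Theorem~\ref{t:main}{\rm(2)}. Under the condition of Theorem~\ref{t:main}{\rm(3)}, some $L(\ell)$ has a positive eigenvalue.
\end{proposition}

For a state $\psi$ put $|\psi|(x):=\sup_\lambda|\psi_\lambda(x)|$. Let $\cY$ be the space of $\psi\in\cX$ with $\|\psi\|_\cY:=\||\psi|\|_Y<\infty$.

\begin{theorem}\label{t:diff}
Let $\bar\bu(y;k')$ be smooth and $2\pi$-periodic in $y$, such that $\bar\bu(k'x;k')$ is a non-constant steady state for all $k'$ near $k$. Suppose that the equilibrium $\Psi$ at $k'=k$ is diffusively stable. Let $\psi^{\rm ref}$ be a solution of \eqref{e:ext} that converges exponentially to $\Psi$ in $\cX$, for example $\Psi$ itself. Then every solution $\psi$ for which $\|\psi(0)-\psi^{\rm ref}(0)\|_\cY$ is sufficiently small is global, and
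\[
\|\psi(t)-\psi^{\rm ref}(t)\|\le C(1+t)^{-1/2}\|\psi(0)-\psi^{\rm ref}(0)\|_\cY .
\]
\end{theorem}

The proofs are in Appendices~\ref{a:eck} and \ref{a:diff}.

\begin{proof}[Proof of Theorem~\ref{t:main}(2) and (3)]
Since $\partial_ap\ne0$, at fixed $p$ the amplitude $a$ is locally a smooth function of the wavenumber. Since $\B(0)$ is invertible, \eqref{e:steady} is a smooth second order differential equation for $\M(\bar\bu)^{1-\gamma}\bar\bu$. So the patterns are smooth in $y$ and in the wavenumber. Now (2) follows from (1), Proposition~\ref{p:eck} and Theorem~\ref{t:diff}. Item (3) follows from Proposition~\ref{p:eck} and Theorem~\ref{t:lin}(1).
\end{proof}

\subsection{Sel'kov kinetics}

In the Sel'kov model \cite{Sel}, a substrate $u_2$ is supplied at rate $b>0$ and consumed autocatalytically by an activator $u_1$:
\begin{equation}\label{e:selkov}
\M(\bu)=\diag(1,u_1^2),\qquad\bg(\bu)=(u_1^2u_2,\,b),\qquad\D=\diag(1,\,d\,b^{2\gamma}),\qquad\bu_*=(b,1/b).
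\end{equation}
In this subsection $\gamma:=\gamma_2$ is the exponent of the substrate and $\delta:=1-\gamma$. The exponent $\gamma_1\in(0,1]$ is arbitrary. Linear Turing conditions for related kinetics were studied in \cite{YMH}. The substitution $u_1=bU$, $u_1^{2\delta}u_2=b^{1-2\gamma}V$ turns \eqref{e:steady} into
\begin{equation}\label{e:UV}
\Delta U-U+R=0,\qquad d\Delta V+1-R=0,\qquad R=U^{2\gamma}V .
\end{equation}
This is the classical stationary Sel'kov system \cite{Wan,Pen}, with autocatalysis of order $2\gamma$.

\begin{theorem}\label{t:selkov}
\begin{itemize}
\item[(1)] If $\gamma\le1/2$, then for all $b,d>0$ the only positive steady state of \eqref{e:selkov} on a torus or a bounded domain is $\bu_*$.
\item[(2)] If $\gamma>1/2$ and $b\ge2$, then {\rm(T1)--(T4)} hold with $q_c^2=\sqrt{2\gamma}-1$, $d_\gamma=q_c^{-4}$ and $p=d-d_\gamma$. Hence all conclusions of Theorem~\ref{t:main} hold.
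\end{itemize}
\end{theorem}

\begin{proof}
(1) The first equation of \eqref{e:UV} gives $\int(R-1)\log U=\int\big((U-1)\log U+|\nabla U|^2/U\big)\ge0$. Using $2\gamma\le1$ and then $\log z\ge1-1/z$, we obtain
\begin{align*}
-d\int\frac{|\nabla V|^2}{V}&=\int(R-1)(\log R-2\gamma\log U)\ge\int\Big(R\log\frac RU+\log\frac UR\Big)\\
&\ge\int\Big(R-U+1-\frac RU\Big)=\int\frac{|\nabla U|^2}{U^2}.
\end{align*}
So $U$ and $V$ are constant.

\smallskip
(2) \underline{(T1) and (T2).} Put $\mu=b^2\ge4$, $Q=q^2$ and $P=d\mu^\gamma Q$. Define
\[
H(s):=\frac{(s+\mu)^\delta-\mu^\delta}{s},\qquad Z(s):=s+\mu+P(s+\mu)^\delta,\qquad G:=\frac{\mu(1+PH)}{Z}.
\]
By \eqref{e:nu}, $H$ is the Laplace transform of $h(t):=\int e^{-(\lambda+\mu)t}\frac{\lambda}{\lambda+\mu}\dif\nu\ge0$. From \eqref{e:B},
\[
\B(s)=\begin{pmatrix}(s+1)^{1-\gamma_1}&0\\2H(s)&(s+\mu)^\delta\end{pmatrix},\qquad\A=\begin{pmatrix}1&\mu\\-2&-\mu\end{pmatrix}.
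\]
This gives (T1), and $\cD=ZE$ with $E(s):=s-1+Q(s+1)^{1-\gamma_1}+2G(s)$. Note that $\Re Z>0$ for $\Re s\ge0$.

The functions $H$ and $1/Z=(s+\mu)^{-\delta}((s+\mu)^\gamma+P)^{-1}$ are completely monotone, hence so is $G$. For $\Re s\ge0$ it follows that
\[
|G'(s)|\le|G'(0)|=\frac{(1+\delta dQ)^2+\frac12\gamma\delta\,dQ(1+dQ)}{\mu(1+dQ)^2}\le\frac1\mu .
\]
Therefore $\Re E'\ge1/2$, and
\begin{equation}\label{e:E}
\Re\frac{E(s)-E(0)}{s}\ge\frac12\qquad(\Re s\ge0).
\end{equation}
If $E(0)\ge0$, this excludes all roots $s\ne0$ with $\Re s\ge0$. Now
\[
(1+dQ)E(0)=dQ^2+(1+d-2\gamma d)Q+1 .
\]
At $d=d_\gamma$ the right side equals $(Q/q_c^2-1)^2$. At $Q=q_c^2$ its derivative in $d$ is $-q_c^4(1+q_c^2)<0$. As $E'(0)>0$, (T2) follows.

\smallskip
\underline{(T3).} From now on $Q=q_c^2\le\sqrt2-1$, so that $2\gamma=(1+Q)^2$. Write $U=1+\alpha$, $V=1+\beta$ and $R=1+\rho$ as functions of $y=q_cx$. Then \eqref{e:UV} reads $\alpha-Q\alpha''=\rho$ and $dQ\beta''=\rho$. Taking logarithms in $R=U^{2\gamma}V$ gives
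\begin{equation}\label{e:log}
\rho-2\gamma\alpha-\beta=\tfrac12(\rho^2-2\gamma\alpha^2-\beta^2)-\tfrac13(\rho^3-2\gamma\alpha^3-\beta^3)+\dots
\end{equation}
Let $\epsilon$ be the coefficient of $\cos y$ in $\rho$. To leading order it is a non-zero multiple of $a$. The quadratic part of \eqref{e:log} is $-\frac14\epsilon^2Q^2(1+\cos2y)$, and up to $\cO(\epsilon^3)$ we find
\begin{gather*}
\rho=\epsilon\cos y-\epsilon^2\frac{Q(1+4Q)}9\cos2y,\qquad\alpha=\frac{\epsilon\cos y}{1+Q}-\epsilon^2\frac Q9\cos2y,\\
\beta=-\epsilon Q\cos y+\epsilon^2\Big(\frac{Q^2}4+\frac{Q^2(1+4Q)}{36}\cos2y\Big).
\end{gather*}
The coefficient of $\cos y$ in \eqref{e:log} now gives
\[
\frac1Q\Big(\frac1d-\frac1{d_\gamma}\Big)=-\epsilon^2\Big(\frac{Q}{4(1+Q)}+\frac{Q^2}6-\frac{Q^3(1+4Q)}{72}\Big)+\cO(\epsilon^4).
\]
The bracket is positive, so $p_2>0$.

\smallskip
\underline{(T4).} Let $\bv(t)\cos y$ be the linearised solution with $\bv(0)=(1,0)$. It is bounded, see Step~4 of Appendix~\ref{a:per}. By \eqref{e:hom}, the linearisation about $\psi^{\rm h}$ differs from $L_*$ by the forcing $-2v_1(t)e^{-(\lambda+\mu)t}\lambda/(\lambda+\mu)$ in the second component. Put $I(t):=\int_0^tv_1$. The contribution of this forcing to the integral in \eqref{e:schur} is the Laplace transform of $-2hI$. Denoting Laplace transforms by hats, Cramer's rule gives
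\[
\hat v_1=\frac{1+\hat f}{E},\qquad\hat f:=\frac{2P\mu}{Z}\,\widehat{hI}.
\]
Let $S:=\sup_{t>0}|I(t)|/t<\infty$. Since $1/Z$ is completely monotone,
\[
\|f\|_{L^1}\le\frac{2P\mu}{Z(0)}|H'(0)|\,S=\frac{\gamma\delta\,dQ}{\mu(1+dQ)}\,S\le\frac S{16}.
\]
By \eqref{e:E}, $|\hat I(s)|\le2(1+\|f\|_{L^1})|s|^{-2}$. Inversion along $\Re s=1/t$ gives $S\le e(1+\|f\|_{L^1})$. Hence $\|f\|_{L^1}<1$, and $s\hat v_1(s)\to(1+\hat f(0))/E'(0)\ne0$ as $s\downarrow0$. So $v_1$ does not tend to zero.
\end{proof}

\appendix

\section{Proof of Theorem \ref{t:global}}\label{a:global}

Replace $\bg(\bu),\M(\bu)$ by $\bg(\bu_+),\M(\bu_+)$, where $\bu_+$ is the positive part. Existence and uniqueness in Theorem~\ref{t:lift} need only local Lipschitz continuity. A non-negative solution of the modified system solves the original one.

By Lemma~\ref{l:sect}, $j_i=\cO(t^{\gamma_i-1})$ near $t=0$. So $\bj$ is integrable, and \eqref{e:abel} holds on the blocks with $\gamma_i<1$. On these blocks we set, for a constant $m\geq0$,
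\[
\bw:=(e^{-m\cdot}K_{1-\gamma})*\bj,\qquad(H_m\bj)(t):=\int_0^t|K_{1-\gamma}'(t-\tau)|\,\big(\bU(t,\tau)-e^{-m(t-\tau)}\big)\bj(\tau)\dif\tau .
\]
The last kernel is $\cO((t-\tau)^{-\gamma})$, so $H_m\bj$ is bounded near $t=0$. On the block with $\gamma_i=1$ we set $\bw:=\bj=\bu$ and $H_m\bj:=(m-\M(\bu))\bj$.

The kernel that represents $\bu-\bw$ vanishes at $\tau=t$. Differentiating gives $\partial_t(\bu-\bw)=-H_m\bj-\M(\bu)\bu+m\bw$, and therefore
\[
\partial_t\bw+m\bw=\D\Delta\bj+\bg(\bu)+H_m\bj,\qquad\bw(0)=\bu_0,\qquad e^{mt}\bj=\fD^{1-\gamma}_{0,t}(e^{m\cdot}\bw).
\]
Thus $e^{mt}\bw$ solves \eqref{e:main} with $\M=0$ and a bounded continuous source. The proof of Theorem~\ref{t:lift} applies and yields
\begin{equation}\label{e:volt}
\bj=R_m\bu_0+R_m*\big(\bg(\bu)+H_m\bj\big),\qquad R_m(t):=e^{-mt}\cJ e^{t\cL}|_X .
\end{equation}
The Laplace transform of $R_0$ is $(s^\gamma-\D\Delta)^{-1}=\int_0^\infty e^{-\xi s^\gamma}e^{\xi\D\Delta}\dif\xi$. Applied to a non-negative function, this is completely monotone in $s$. So $R_m$ preserves positivity.

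On a compact time interval choose $m$ so large that $m-\M(\bu)$ has non-negative entries. Then $\bU(t,\tau)\ge e^{-m(t-\tau)}\I$ entrywise, so $H_m$ preserves positivity. For the given $\bu$, \eqref{e:volt} is a linear Volterra equation for $\bj$ with weakly singular kernel. Its Neumann series shows that $\bj\ge0$, and \eqref{e:abel} gives $\bu\ge0$.

Under the additional assumptions, suppose that the existence time $T$ is finite, and take $m=0$. Comparison for cooperative linear systems gives $0\le\bU(t,\tau)\le\exp(C(t-\tau)\mathbf E)$, where all entries of $\mathbf E$ are $1$. Hence the components of $\bu$ and $H_0\bj$ are bounded above by $CK_{1-\gamma_i}*\|\bj\|$, or by $C\|\bj\|$ if $\gamma_i=1$. With $K:=K_{\min_i\gamma_i}$, \eqref{e:volt} and $\bj\ge0$ give $\|\bj\|\le CK+CK*\|\bj\|$ on $(0,T)$. The singular Gronwall inequality yields $\|\bj\|\le CK$. So $\bu$ is bounded on $[T/2,T)$, which contradicts Theorem~\ref{t:lift}. \qed

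\section{Proof of Theorem \ref{t:main}(1)}\label{a:per}

Write $\psi-\Psi^*=\Re(ze^{iy})\varphi+w$, where $z\in\CC$ and $w$ lies in the stable spectral subspace of $L_*$. We use the norm $\max\{|z|,\|w\|\}$, which is invariant under translations and reflection.

\medskip
\underline{Step 1: invariant graph.} This is the usual graph transform \cite{HPS}. Choose $T$ such that the stable part $S$ of $e^{TL_*}$ has norm at most $1/4$. Then
\[
\Phi_T(z,w)=(z,Sw)+R(z,w),\qquad R(0)=0 .
\]
By Lemma~\ref{l:sect} there is $r_1>0$ such that $R$ has Lipschitz constant at most $1/32$ on the ball of radius $r_1$, for all $(p,k)$ near $(0,q_c)$. Compose $R$ with the radial retraction onto this ball. We obtain a globally defined equivariant map $\Phi$ whose nonlinear part $(R_c,R_s)$ is bounded and has Lipschitz constant at most $1/16$.

Let $h$ be bounded and $1$-Lipschitz with $h(0)=0$. Then $\phi(z):=z+R_c(z,h(z))$ has a $\frac{16}{15}$-Lipschitz inverse. So $\Phi$ maps the graph $w=h(z)$ to the graph of a function $\tilde h$ of the same kind. For $(z',w')=\Phi(z,w)$ we have
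\begin{equation}\label{e:contr}
\|w'-\tilde h(z')\|\le\big(\tfrac14+\tfrac1{16}+\tfrac1{16}\big)\|w-h(z)\|=\tfrac38\|w-h(z)\|.
\end{equation}
Hence $h\mapsto\tilde h$ is a contraction. From now on $h$ is its fixed point, which is equivariant by uniqueness.

Along an orbit $(z_n,w_n)$, \eqref{e:contr} gives $e_n:=\|w_n-h(z_n)\|\le(3/8)^ne_0$. Also $|z_{n+1}-\phi(z_n)|\le e_n/16$. Since $\frac38\cdot\frac{16}{15}<1$, the limit $z^\sharp:=\lim\phi^{-n}(z_n)$ exists and is continuous in $(z_0,w_0)$. It satisfies
\begin{equation}\label{e:shadow}
|z_n-\phi^n(z^\sharp)|\le C(3/8)^ne_0 .
\end{equation}

\underline{Step 2: reduced dynamics.} By equivariance, $\phi(\rho e^{i\theta})=\phi(\rho)e^{i\theta}$, and $\phi$ restricts to an increasing map of $\RR$ with $\phi(0)=0$. Points of the graph with real $z$ are even states. Fix a small $\rho_0\ll r_1$, independent of the parameters, and let $\varepsilon\ll\rho_0$. Fixed points of $\Phi$ lie on the graph by \eqref{e:contr}. In particular $\phi(a)=a$.

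Let $\rho\in(0,\rho_0]$ be any fixed point of $\phi$. It gives a $T$-periodic even solution that stays in the ball of radius $r_1$. Each point of this orbit is an even fixed point of $\Phi$, so the coordinate $z$ embeds the orbit in $\RR$. A circle does not embed in $\RR$, so the solution is an equilibrium. By Lemma~\ref{l:branch}(2), $p(\rho,k)=p(a,k)$. As $p(\cdot,k)$ is strictly increasing on $[0,\rho_0]$ by (T3), we get $\rho=a$.

By Lemma~\ref{l:branch}(3), the fixed point $a$ is exponentially attracting. So $\phi(\rho)-\rho$ has the sign of $a-\rho$ on $(0,\rho_0]$. All orbits in this interval therefore converge to $a$, monotonically and exponentially.

\medskip
\underline{Step 3: states near $\Psi^*$.} Choose $r_2\ll\rho_0$ and an initial state in the ball of radius $r_2$. Then $|z^\sharp|\le\rho_0$. By \eqref{e:shadow} the orbit stays in the ball of radius $r_1$, where $\Phi=\Phi_T$. If $z^\sharp\ne0$, it converges exponentially to a translate of $\Psi(\cdot;a,k)$. If $z^\sharp=0$, it converges to $\Psi^*$ like $(3/8)^n$, and we call the state \emph{exceptional}. Intermediate times are controlled by the Lipschitz continuity of $\Phi_t$, $t\le T$.

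The exceptional states form a relatively closed set. The difference of two of them cannot lie in the cone $\{|z|>\|w\|\}$. Indeed, a difference in this cone stays there under iteration, and its norm decays no faster than $(15/16)^n$.

\medskip
\underline{Step 4: initial data of \eqref{e:main}.} At $(p,k)=(0,q_c)$, the derivative $W(t):=\Phi_t'(\bu_*)$ solves
\[
\partial_tW=L_*W+\big(\cN'(\psi^{\rm h}(t))-\cN'(\Psi^*)\big)W .
\]
The semigroup $e^{tL_*}$ is bounded, and the perturbation decays exponentially by \eqref{e:hom}. By Gronwall's inequality $W$ is bounded. Duhamel's formula then shows that $W(t)$ converges in norm to an operator $W_\infty$ with range in $\ker L_*$.

Choose $t_0$ such that $\psi^{\rm h}(t_0)$ lies in the open ball of radius $r_2$. For small $r$ and $\varepsilon$, so does $\Phi_{t_0}(\bu_0)$. Step 3 now gives global existence and convergence, and shows that the non-exceptional data form an open set.

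Under (T4), translation equivariance shows that $W_\infty$ is injective on the plane $\mathcal V$ spanned by $\bv_*\cos y$ and $\bv_*\sin y$. For large $t_0$, $W(t_0)$ thus maps $\mathcal V\setminus\{0\}$ into the open cone of Step 3. For small $r$ and $\varepsilon$, so does the average of $\Phi_{t_0}'$ over any segment in the ball $\|\bu_0-\bu_*\|<r$. Hence each plane $\bu_0+\mathcal V$ contains at most one exceptional datum of this ball. This proves density. \qed

\section{Proof of Proposition \ref{p:eck}}\label{a:eck}

The operators $L(\ell):\cZ_\per\to\cX_\per$ depend smoothly on $(a,\kappa,\ell)$. At $a=\kappa=0$, the argument of Lemma~\ref{l:branch} shows that their spectrum in $\Re s\ge0$ consists of the roots of $\cD(s,(nq_c+\ell)^2)$, $n\in\ZZ$. There are none for $0<|\ell|<q_c$. By compactness and upper semicontinuity, it suffices to consider small $\ell$.

In that case $L(\ell)$ has a two-dimensional spectral subspace for the spectrum near $0$, with projection $\Pi$. The remaining spectrum is strictly stable. Let $\bC(a,\kappa,\ell)$ be the matrix of $L(\ell)$ in the basis $\Pi(e^{\pm iy}\varphi)$. The shift by $\pi$ replaces $a$ by $-a$ and changes the sign of both vectors $e^{\pm iy}\varphi$. So $\bC$ is even in $a$. At $a=0$ the Fourier modes decouple. Therefore
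\[
\bC=\diag(\sigma_+,\sigma_-)+a^2\tilde\bC,\qquad\sigma_\pm:=\sigma(k\pm\ell,p(0,k))=-c_2\ell\,\big(\ell\pm2\kappa+\cO(\kappa^2+\ell^2)\big),
\]
with $\tilde\bC$ smooth.

Reflection and complex conjugation both transform $L(\ell)$ into $L(-\ell)$. Hence $\tr\bC$ and $\det\bC$ are real and even in $\ell$. At $\ell=0$ the eigenvalues are $\tau(a,k)$ and the translation eigenvalue $0$. This gives $\tr\tilde\bC(0)=-2c_1p_2$, and
\[
\tr\bC=-2(c_2\ell^2+c_1p_2a^2)(1+o(1))<0,\qquad\det\bC=\ell^2\,\Theta(a,\kappa,\ell),
\]
where $\Theta$ is smooth and even in both $a$ and $\ell$.

We compute the quadratic part of $\Theta$ from
\[
\det\bC=\sigma_+\sigma_-+a^2(\sigma_+\tilde\bC_{22}+\sigma_-\tilde\bC_{11})+a^4\det\tilde\bC .
\]
At $a=0$ it is $c_2^2(\ell^2-4\kappa^2)$. At $\kappa=0$ the coefficient of $a^2\ell^2$ in $\det\bC$ is $-c_2\tr\tilde\bC(0)=2c_1c_2p_2$. Using $c_2=c_1p_1$, we obtain
\[
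\Theta=c_2^2\ell^2+2c_1c_2(p_2a^2-2p_1\kappa^2)+\cO(|a|^3+|\kappa|^3+|\ell|^3).
\]
If $p_2a^2\ge(2+\eta)p_1\kappa^2$, then $\Theta>0$ for small arguments. So both eigenvalues have negative real part for $\ell\neq0$, and $\omega(\ell)=\ell^2\Theta(a,\kappa,0)/\tau+\cO(\ell^4)$ with $\tau<0$. If $p_2a^2\le(2-\eta)p_1\kappa^2$, then $\Theta(a,\kappa,0)<0$. So $\det\bC<0$ for small $\ell\ne0$, and one eigenvalue is positive. \qed

\section{Proof of Theorem \ref{t:diff}}\label{a:diff}

We work in the variable $x$, with period $\Lambda:=2\pi/k$. Let $\Psi(y;k')$ be the family of equilibria \eqref{e:Psi} and $J:=\cJ\Psi$.

\medskip
\underline{Step 1: modulation.} For a real function $\theta(x)$ with small derivative put
\[
\Psi^\theta(x):=\Psi(kx+\theta;k+\theta_x),\qquad\cT\theta:=\theta\,\partial_y\Psi+\theta_x\,\partial_k\Psi .
\]
Here $\cT\theta$ is the linear part of $\Psi^\theta-\Psi$. Since every member of the family is an equilibrium, the chain rule gives
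\begin{equation}\label{e:resid}
\cL\Psi^\theta+\cN(\Psi^\theta)=\D\big[(J_y+2(k+\theta_x)J_{yk})\theta_{xx}+J_{kk}\theta_{xx}^2+J_k\theta_{xxx}\big],
\end{equation}
with the derivatives of $J$ evaluated at $(kx+\theta;k+\theta_x)$. The linear part of this identity is
\begin{equation}\label{e:LT}
L\cT\theta=\D\big[(J_y+2kJ_{yk})\theta_{xx}+J_k\theta_{xxx}\big].
\end{equation}
Taking $\theta=e^{i\ell x}$ gives $L(\ell)(\partial_y\Psi+i\ell\partial_k\Psi)=\cO(\ell^2)$. Let $\Pi(\ell)$ be the spectral projection for $\omega(\ell)$. Applying $\Pi(\ell)$ and $1-\Pi(\ell)$ to the last relation, we find
\begin{equation}\label{e:eig}
\omega(\ell)=\cO(\ell^2),\qquad e(\ell):=\Pi(\ell)(\partial_y\Psi+i\ell\partial_k\Psi)=\partial_y\Psi+i\ell\partial_k\Psi+\cO(\ell^2).
\end{equation}
Write $\Pi(\ell)=e(\ell)\varpi(\ell)$, where $\varpi(\ell)$ is a smooth family of functionals.

\medskip
\underline{Step 2: Bloch multipliers.} For $f\in\cY$ and a family $\mathfrak m(\ell)$ of operators on periodic states, set
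\[
\check f(\ell)(x):=\sum_{n\in\ZZ}e^{-i\ell(x+n\Lambda)}f(x+n\Lambda),\qquad\Op(\mathfrak m)f(x):=\frac1k\int_{-k/2}^{k/2}e^{i\ell x}\,[\mathfrak m(\ell)\check f(\ell)](x)\dif\ell .
\]
Then $\Op(1)f=f$. For $s$ in a suitable shifted sector, $\Op((s-L(\ell))^{-1})f$ lies in $\cZ$ and solves $(s-L)\psi=f$. By the Dunford integral, $e^{tL}f=\Op(e^{tL(\ell)})f$.

Suppose that $\mathfrak m$ is $C^2$ and extends to $\RR$ with $\mathfrak m(\ell+k)=e^{-ikx}\mathfrak m(\ell)e^{ikx}$. This holds for $e^{tL(\ell)}$ and for symbols supported in $(-k/2,k/2)$. Put $m_n:=\int_{-k/2}^{k/2}\sum_{i\le n}\|\partial_\ell^i\mathfrak m\|\dif\ell$. We claim that
\begin{equation}\label{e:mult}
\|\Op(\mathfrak m)f\|\le Cm_0\|f\|_\cY,\qquad\|\Op(\mathfrak m)f\|_\cY\le C\sqrt{m_0m_2}\,\|f\|_\cY .
\end{equation}
The operator commutes with translation by $\Lambda$. By a partition of unity we may therefore assume that $f$ is supported in $[-\Lambda,\Lambda]$. Then $\|\partial_\ell^i\check f\|\le C\|f\|$ for $i\le2$. Two integrations by parts, in which the boundary terms cancel, give $|\Op(\mathfrak m)f|(x)\le C\min\{m_0,m_2x^{-2}\}\|f\|$. Summing over unit intervals proves \eqref{e:mult}.

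\medskip
\underline{Step 3: linear estimates.} Let $\zeta(\ell)$ be an even cut-off with small support that equals $1$ near $0$. Let $\varrho(t)$ be smooth, with $\varrho=0$ for $t\le1$ and $\varrho=1$ for $t\ge2$. Define the real operators
\[
S_p(t):=\varrho(t)\Op\big(\zeta e^{\omega t}\varpi\big),\qquad S_r(t):=e^{tL}-\cT S_p(t).
\]
Here $S_p(t)f$ is a scalar function of $x$. The symbol of $S_r(t)$ is
\[
e^{tL(\ell)}(1-\zeta\Pi)+(1-\varrho)\zeta e^{\omega t}\Pi+\varrho\,\zeta e^{\omega t}\big(e(\ell)-\partial_y\Psi-i\ell\partial_k\Psi\big)\varpi .
\]
By diffusive stability and compactness in $\ell$, for $t\ge1$ the first term is a Dunford integral over a contour in $\Re s\le-c$. So it decays exponentially together with its $\ell$-derivatives. For $t\le1$ these are bounded, since the $\ell$-derivatives of the resolvent are $\cO(1/|s|)$. The second term vanishes for $t\ge2$.

Consider a symbol of the form $\ell^n\zeta e^{\omega t}$ times a smooth factor. By \eqref{e:eig} and $\Re\omega\le-c\ell^2$, it has $m_0\le C(1+t)^{-(n+1)/2}$ and $m_2\le C(1+t)^{-(n-1)/2}$. The third term above has this form with $n=2$. On $S_p$, the derivative $\partial_x$ raises $n$ by one. The derivative $\partial_t$ raises it by two, up to terms supported in $t\le2$. So \eqref{e:mult} gives, for each $i\ge0$ and $\|f\|_\cY\le1$,
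\begin{equation}\label{e:linest}
\begin{gathered}
\|\partial_x^iS_p(t)f\|_Y\le C,\qquad\|\partial_x^iS_p(t)f\|\le C(1+t)^{-1/2},\\
\|\partial_x^{i+2}S_p(t)f\|_Y+\|\partial_x^i\partial_tS_p(t)f\|_Y+\|S_r(t)f\|_\cY\le C(1+t)^{-1}.
\end{gathered}
\end{equation}

\underline{Step 4: nonlinear iteration.} The resolvent bound of Lemma~\ref{l:sect} also holds in $\cY$. Indeed, in \eqref{e:res} we have $|\bar f(x)|\le C|f|(x)$, and $z(z-\partial_x^2)^{-1}$ is a convolution with kernel uniformly bounded in $L^1$. Hence $\psi-\psi^{\rm ref}$ stays in $\cY$ while $\psi$ exists, and is continuous there for $t>0$. On any fixed time interval it is bounded by a multiple of its small initial norm. We may thus shift the time origin and assume that $\chi:=\psi^{\rm ref}-\Psi$ satisfies $\|\chi(t)\|\le\varepsilon_1e^{-ct}$, with $\varepsilon_1$ as small as we wish.

Write $\psi=\Psi^\theta+\chi+w$, with $\theta(x,t)$ to be chosen, and put $v:=\cT\theta+w$. Then $\partial_tv-Lv=\cR$, where
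\begin{align*}
\cR={}&\big[\cL\Psi^\theta+\cN(\Psi^\theta)-L\cT\theta\big]-\partial_t\big[\Psi^\theta-\cT\theta\big]\\
&+\big[\cN(\Psi^\theta+\chi+w)-\cN(\Psi^\theta)-\cN(\Psi+\chi)+\cN(\Psi)-\cN'(\Psi)w\big].
\end{align*}
Let $\Xi:=|\theta_{xx}|+|\theta_{xxx}|+|\theta_t|+|\theta_{xt}|+|w|$. While all quantities are small, \eqref{e:resid}, \eqref{e:LT} and Taylor's theorem give, pointwise in $x$,
\begin{equation}\label{e:Rbound}
|\cR|\le C\big(|\theta|+|\theta_x|+\Xi\big)\,\Xi+C|\chi|\big(|\theta|+|\theta_x|+|w|\big).
\end{equation}
With $v^{\rm in}:=\psi(0)-\psi^{\rm ref}(0)$, we define
\[
\theta(t):=S_p(t)v^{\rm in}+\int_0^tS_p(t-\tau)\cR(\tau)\dif\tau .
\]
As $S_p(t)=0$ for $t\le1$, this determines $\theta$ successively on unit time intervals, and $\theta(0)=0$. Duhamel's formula for $v$ then gives
\[
w(t)=S_r(t)v^{\rm in}+\int_0^tS_r(t-\tau)\cR(\tau)\dif\tau .
\]
Consider the continuous function
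\[
\cE(t):=\sup_{\tau\le t}\Big(\|\theta\|_Y+\|\theta_x\|_Y+(1+\tau)^{1/2}\big(\|\theta\|+\|\theta_x\|\big)+(1+\tau)\|\Xi\|_Y\Big).
\]
While $\cE$ is small, \eqref{e:Rbound} gives $\|\cR(\tau)\|_\cY\le C(\cE^2+\varepsilon_1\cE)(1+\tau)^{-3/2}$. For $0\le\beta\le1$ we have
\[
\int_0^t(1+t-\tau)^{-\beta}(1+\tau)^{-3/2}\dif\tau\le C(1+t)^{-\beta}.
\]
Together with \eqref{e:linest} this yields $\cE\le C(\|v^{\rm in}\|_\cY+\cE^2+\varepsilon_1\cE)$. For small $\varepsilon_1$ and $\|v^{\rm in}\|_\cY$, continuity gives $\cE\le2C\|v^{\rm in}\|_\cY$ on the whole interval of existence. So $\psi$ is bounded and hence global. The decay estimate follows from $\psi-\psi^{\rm ref}=\Psi^\theta-\Psi+w$. \qed

\end{document}
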